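\documentclass[aps,prd,amssymb,amsmath,nofootinbib,preprint]{revtex4}

\usepackage{slashed}

\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\den}{\mathfrak{e}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\env}{\me^{-\kappa|\zeta|}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Moving thin kinks and fully nonlinear four dimensional Higgs and fermion brane models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A kink in five dimensions can trap a light Higgs multiplet and chiral fermions, and so act as a brane world. The four dimensional theory of these fields has been obtained by truncating a mode expansion, or by integrating out the heavy modes at lowest order. We find this theory to all orders in the Higgs field, on a wall that may bend and move relativistically, and we prove that it is the thin kink limit of the classical five dimensional dynamics. The wall obeys the Nambu-Goto equation. The Higgs field is a sigma model whose metric, potential, curvature coupling and Yukawa functions are explicit integrals. The proof is an energy estimate that holds for every smooth five dimensional solution, without assuming small or specially prepared data. For the simplest initial data it gives an error of first order in the width of the wall. The quartic Higgs model is recovered at small field, and a suitable bulk interaction produces any smooth Higgs potential. We also show that a wall of finite tension cannot keep a Higgs expectation value as its width goes to zero.
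\end{abstract}

\maketitle

\section{Introduction}

If the world we observe is a thin layer in a space with one more dimension, then the layer and the particles living on it should both follow from one field theory. Rubakov and Shaposhnikov~\cite{rs} showed how this can work: a scalar field forms a kink, and a fermion coupled to the kink has a chiral zero mode bound to it. A realistic model also needs a Higgs field on the wall. Above all, one must know that the trapped fields obey four dimensional equations once the wall is allowed to react to them.

George and Volkas~\cite{gv} coupled a second scalar to the kink, expanded all fields in P\"oschl-Teller modes, and dropped the modes that become infinitely heavy as the kink becomes thin. They obtained a Higgs field with an adjustable quartic potential, a mechanism later used to put the standard model on a wall~\cite{dgv}. They also argued that a thin kink is rigid~\cite{gv,gv2}. Burnier and Zuleta~\cite{bz} pointed out that the heavy modes cannot simply be dropped. Integrating them out at tree level, to first order in the bulk couplings, they found a shifted quartic coupling and a coupling of the Higgs field to the curvature of the wall. Curvature terms have also been derived in~\cite{cg,bp}. These calculations are formal expansions, and they do not bound the distance between a five dimensional solution and its four dimensional description.

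Such bounds exist for a wall that carries no matter. Jerrard~\cite{jerrard} proved that a thin kink can follow a Nambu-Goto surface, so it is not rigid. El Smaily and Jerrard~\cite{ej} sharpened the estimate in two space dimensions. Del Pino, Jerrard and Musso~\cite{djm} reached arbitrary accuracy in any dimension, for data prepared to a high power of the width. Thompson~\cite{thompson} studied equivariant solutions of a two-field model with a current on the wall. For vortices, Manton's moduli space approximation~\cite{manton} was justified by Stuart~\cite{stuart}, and for slowly moving, nearly parallel filaments by Geevechi and Jerrard~\cite{gj}. We know of no such theorem for a relativistically moving wall of general shape that carries an interacting Higgs field.

In this paper we prove one, for the model of~\cite{gv}, and we include the fermions. The starting point is that this model can be written exactly as a deformation of a theory with a continuous family of degenerate kinks~\cite{bnrt,sv}. The Higgs field is the coordinate along the family, which lets us keep all orders in it. The error bound comes from a relative energy. We borrow the use of an energy weighted by the squared distance to the wall from~\cite{jerrard}, and the aim of avoiding spectral estimates from the work of Fischer, Laux and Simon on parabolic equations~\cite{fls}. The new step is to construct exact zero modes on the unknown solution itself, which removes the singular terms from the energy identity. Our treatment is classical and omits gauge fields and gravity.

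Section~\ref{sec:family} describes the kink family and the effective model. In Section~\ref{sec:higgs} we prove the error bound and examine its limits. Fermions are added in Section~\ref{sec:fermion}, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:modes} constructs the zero modes, Appendix~\ref{app:cauchy} deals with time slices and existence of solutions, and Appendix~\ref{app:half} gives the effective model in closed form for one value of the coupling.

\section{The kink family and the effective model}
\label{sec:family}

The bulk is flat, with coordinates $(t,\mathbf{x},w)$, signature $(+,-,-,-,-)$ and $\Box=\partial^M\partial_M$. Lengths are measured in a fixed unit typical of the four dimensional physics. We take a real scalar $\Phi$ and an $N$-component real scalar $\Xi$, so that $N=4$ gives an electroweak doublet. Both have canonical kinetic terms, and the potential is that of~\cite{gv},
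\begin{equation}
\label{eq:pot}
\mathcal V=\frac{a}{4m}\Big(\Phi^2-\frac{m^3}{a}\Big)^2+\frac{ab(b+1)}{4m}\Phi^2|\Xi|^2+\frac{n^2}{2}|\Xi|^2+\frac g4|\Xi|^4 ,
\end{equation}
with $a,m>0$ and $b>0$ fixed. The kink has width $\epsilon=\sqrt2/m$ and height $v=\sqrt{m^3/a}$. Put $u=(\phi,\chi)=(\Phi,\Xi)/v$ and write
\begin{equation*}
n^2=-\half bm^2+n_0^2,\qquad g=g_*+\frac{\lambda}{\delta^2v^2},\qquad g_*=\frac{ab^2}{4m}.
\end{equation*}
Here $n_0$ is the mass of the lowest mode of $\Xi$ on the kink. We hold $n_0^2$, of either sign, and $\lambda\ge0$ fixed as $\epsilon\to0$. The parameter $\delta$ will be the size of $\chi$, and may lie anywhere in $\epsilon\le\delta\le1$.

Expanding the square shows that, exactly,
\begin{equation}
\label{eq:split}
\frac{\mathcal V}{v^2}=\frac{|\nabla W|^2}{2\epsilon^2}+P,\qquad
W=\phi-\frac{\phi^3}{3}-\frac b2\phi|\chi|^2,\qquad
P=\delta^2P_0\Big(\phi,\frac\chi\delta\Big)+\frac{\lambda|\chi|^4}{4\delta^2},
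\end{equation}
where $\nabla$ is the gradient in field space and $P_0(\phi,\chi)=\half n_0^2|\chi|^2$. More generally, we allow $P_0$ to be any smooth function with bounded second derivatives which vanishes, together with its gradient, at the vacua $u_\pm=(\pm1,0)$. With $W''$ the Hessian of $W$, the field equation is
\begin{equation}
\label{eq:field}
\Box u+\epsilon^{-2}W''(u)\nabla W(u)+\nabla P(u)=0 .
\end{equation}
The coupling $a$ has dropped out, so our estimates hold however $a$ scales with $m$.

\subsection{Degenerate kinks}

For $P=0$, static walls are given by $u'=\nabla W(u)$, where the prime is the derivative with respect to the distance $\zeta$ across the wall in units of $\epsilon$. For $N=1$ this is the system of~\cite{bnrt,sv}. Let $u_h$ be the solution with $u_h(0)=(0,h)$, for $h$ in the ball $\mathcal B=\{|h|^2<2/b\}$. Substitution gives
\begin{equation}
\label{eq:family}
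u_h=\big(\Omega'/\Omega,\;h\,\Omega^{-b}\big),\qquad
\Omega''=\Omega-\tfrac b2|h|^2\,\Omega^{1-2b},\qquad \Omega(0)=1,\quad\Omega'(0)=0 .
\end{equation}
At $h=0$ we have $\Omega=\cosh\zeta$. To first order in $h$, then, $u_h$ is the usual kink plus the Higgs mode $h\cosh^{-b}\zeta$ of~\cite{gv}.

For $\Omega\ge1$ we have $(1-\tfrac b2|h|^2)\Omega\le\Omega''\le\Omega$. So $\Omega$ exists for all $\zeta$, is even, and increases from $1$ to infinity on $\zeta\geq0$. The first integral of its equation gives $(\Omega'/\Omega)^2\to1$, and therefore $u_h\to u_\pm$ as $\zeta\to\pm\infty$. Since
\begin{equation}
\label{eq:sink}
W''(u_\pm)=\mp\diag(2,b,\dots,b),
\end{equation}
the approach is exponential, uniformly for $h$ in compact subsets of $\mathcal B$. Derivatives of $u_h$ with respect to $\zeta$ and $h$ decay exponentially too, because each solves the linearised equation with a source made of products of lower derivatives.

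The homogeneous linearised equation $Z'=W''(u_h)Z$ has the $N+1$ solutions $u_h'$ and $\partial_iu_h=\partial u_h/\partial h^i$. They are independent at $\zeta=0$, and hence at every $\zeta$.

\subsection{The four dimensional model}

Let the brane $\mcm$ be a timelike hypersurface with coordinates $y^\mu$, induced metric $\gamma_{\mu\nu}$ and extrinsic curvature $K_{\mu\nu}$, and put $Q=K_{\mu\nu}K^{\mu\nu}$. Define
\begin{equation}
\label{eq:GVI}
G_{ij}(h)=\int\md\zeta\,\partial_iu_h\cdot\partial_ju_h,\qquad
V(h)=\int\md\zeta\,P(u_h),\qquad
I(h)=\int\md\zeta\,\zeta^2|u_h'|^2 .
\end{equation}
The model we shall justify is
\begin{equation}
\label{eq:action}
\mathcal S^\text{4D}=\int\md^4y\sqrt{-\gamma}\,\Big\{-\sigma+F^2\Big[\half G_{ij}\,\partial^\mu h^i\partial_\mu h^j-V(h)+\half I(h)\,Q\Big]\Big\},
\end{equation}
with $F^2=\epsilon v^2$ and tension $\sigma=4F^2/(3\epsilon^2)$. The first term is larger than the rest by $\epsilon^{-2}$ and alone fixes the motion of the brane. The limiting equations are thus
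\begin{gather}
\label{eq:ng}
\tr K=0,\\
\label{eq:higgs}
G_{ij}\Box_\gamma h^j+G_{i,jk}\,\partial^\mu h^j\partial_\mu h^k+\partial_iV-\half Q\,\partial_iI=0,
\end{gather}
where $G_{i,jk}=\int\md\zeta\,\partial_iu_h\cdot\partial_j\partial_ku_h$ is the Christoffel symbol of $G$. Given~\eqref{eq:ng}, $Q$ is the Ricci scalar of $\gamma$ up to a sign convention. For $b=\half$, the functions $G$, $V$ and $I$ are elementary and are listed in Appendix~\ref{app:half}.

We will use Eq.~\eqref{eq:higgs} in the following form. For a field $h(y)$ that solves it, the function
\begin{equation*}
R_0(y,\zeta)=\Box_\gamma u_{h(y)}+Q\,\zeta u_h'+\nabla P(u_h)
\end{equation*}
is orthogonal to all the zero modes:
\begin{equation}
\label{eq:orth}
\int\md\zeta\,\partial_iu_h\cdot R_0=0,\qquad \int\md\zeta\,u_h'\cdot R_0=0 .
\end{equation}
Indeed $|u_h'|^2=\partial_\zeta W(u_h)$, so an integration by parts gives $\partial_iI=-2\int\md\zeta\,\zeta\,u_h'\cdot\partial_iu_h$. The first integral in~\eqref{eq:orth} is then the left side of~\eqref{eq:higgs}. In the second, the first two terms of $R_0$ give odd integrands, because $\phi$ is odd and $\chi$ is even. The third gives $P(u_+)-P(u_-)=0$.

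\section{The moving thin kink with a Higgs field}
\label{sec:higgs}

We make the three directions $\mathbf x$ periodic, with any periods, so that energies are finite. By a \emph{brane solution} we mean a smooth timelike graph $w=Y(t,\mathbf x)$ obeying~\eqref{eq:ng}, together with a smooth solution $h=\delta H$ of~\eqref{eq:higgs} with values in $\mathcal B$. Both are defined on a time interval that contains $[0,T]$ in its interior. None of $Y$, $H$ and $T$ needs to be small.

Below, $C$, $\kappa$ and $\epsilon_0$ are positive constants that may change from line to line. They may depend on $b$, $N$, $P_0$, $\lambda$, $\mcm$ and $T$, on bounds for $H$ and its first three derivatives, and on the distance of $h$ from the edge of $\mathcal B$. They do not otherwise depend on $\delta$, and they never depend on $\epsilon$ or on the five dimensional solution.

\subsection{Comparing the two descriptions}

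Near $\mcm$ we use Gaussian normal coordinates $(y,z)$, with $z$ increasing towards large $w$, and we set $\zeta=z/\epsilon$. On $\mcm$ we take $y^0=t$ and choose the spatial coordinates so that $\gamma_{0i}=0$. A dot means $\partial/\partial y^0$. The surface at distance $z$ has metric $\gamma_z=\gamma(1+zK)^2$ and wave operator $\Box_z$, and
\begin{equation}
\label{eq:box}
\Box=\Box_z-\partial_z^2-k\,\partial_z,\qquad k=\partial_z\ln\det(1+zK)=-zQ+\mco(z^2),
\end{equation}
where we used~\eqref{eq:ng}. Appendix~\ref{app:cauchy} provides a small fixed $r>0$ and a time function $\tau$ with uniformly spacelike slices $\Sigma_\tau$, such that $\tau=y^0$ for $|z|\le4r$ and $\tau=t$ away from the brane. For the flat brane $w=0$, $\tau=t$ everywhere. We call the region $|z|\le2r$ the \emph{core}.

Let $\theta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $\vartheta=\theta(z/2r)$, define a comparison field, a weight and a timelike vector field by
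\begin{align*}
\bar u&=\vartheta\,u_{h(y)}(z/\epsilon)+(1-\vartheta)\,u_\pm,\\
\omega&=\vartheta\,(\epsilon^2+z^2)+1-\vartheta,\\
X&=\vartheta\,\partial/\partial y^0+(1-\vartheta)\,\partial_t ,
\end{align*}
where $\pm$ is the side of the brane. Both $\vartheta$ and $\env$ are understood to vanish outside $|z|<4r$.

Given a five dimensional field $u$, set $\varphi=u-\bar u$, with $\chi$ component $\varphi_\chi$, and
\begin{equation*}
\Delta=\frac{\nabla W(u)-\nabla W(\bar u)}{\epsilon},\qquad
B=\partial_zu-\frac{\nabla W(u)}{\epsilon},\qquad
\Theta=\frac{\lambda|\varphi_\chi|^4}{4\delta^2}.
\end{equation*}
The quantity $B$ measures the failure of the first order kink equation. We use it only in the core, where $B=\partial_z\varphi-\Delta$. The relative energy is
\begin{equation}
\label{eq:energy}
\mce(\tau)=\frac1\epsilon\int_{\Sigma_\tau}\den,\qquad
\den=|\varphi|^2+\Theta+\omega\big(|\partial\varphi|^2+|\Delta|^2\big)+\mathbf 1_\text{core}\big(|\partial_y\varphi|^2+|B|^2\big).
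\end{equation}
Here $|\partial\varphi|^2$ and $|\partial_y\varphi|^2$ are the sums of the squares of the five Cartesian derivatives and of the four $y$ derivatives. Finally, let
\begin{equation*}
\rho=\epsilon\ \text{ in general},\qquad \rho=\epsilon\delta\ \text{ for the flat brane}.
\end{equation*}

\medskip
\noindent\textbf{Result 1.} \emph{Fix a brane solution, and let $\epsilon\le\epsilon_0$ and $\epsilon\le\delta\le1$. Every smooth solution of~\eqref{eq:field} that equals $u_\pm$ at large $\pm w$ satisfies}
\begin{equation}
\label{eq:main}
\mce(\tau)\le C\,\big[\mce(0)+\rho^2\big]
\end{equation}
\emph{for as long as it exists in $0\le\tau\le T$. Moreover, any smooth data on $\Sigma_0$ that are in these vacua at large $\pm w$ have a weak solution on the whole interval which obeys~\eqref{eq:main} for almost every $\tau$.}
\medskip

Nothing is assumed about the size of $\mce(0)$. If $u$ starts with the value and velocity of $\bar u$, then $\mce(0)=0$ and
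\begin{equation*}
\Big(\frac1\epsilon\int_{\Sigma_\tau}|u-\bar u|^2\Big)^{1/2}\le C\rho .
\end{equation*}
The Higgs component $\bar\chi$ has size $\delta$ in this norm, so its relative error is $\rho/\delta$. This is $\mco(\epsilon)$ for a Higgs field of full strength on any brane, and $\mco(\epsilon)$ for all $\delta$ on the flat brane.

\subsection{The energy estimate}

We prove~\eqref{eq:main} for smooth solutions here, and the existence statement in Appendix~\ref{app:cauchy}. The proof combines two energy identities. The first controls all derivatives of $\varphi$, but with a weight that is small on the wall. The second controls the derivatives along the wall without that weight.

\emph{The equation for $\varphi$.} Let $R$ be the left side of~\eqref{eq:field} evaluated on $\bar u$. In the core the terms of order $\epsilon^{-2}$ cancel, leaving $R=\Box_z\bar u-k\,\partial_z\bar u+\nabla P(\bar u)$. By~\eqref{eq:box} and the exponential decay of the profiles,
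\begin{equation}
\label{eq:res}
|R-R_0|+\epsilon|R_0|+\epsilon|\dot R_0|\le C\rho\,\env\quad\text{in the core}.
\end{equation}
For the flat brane this holds because $R=R_0$ and every term of $R_0$ is $\mco(\delta)$. For $2r\le|z|\le4r$, $R$ is exponentially small in $1/\epsilon$, and further out it vanishes. Since $\omega=\epsilon^2(1+\zeta^2)$ and $X\bar u=\dot{\bar u}$ in the core, we have everywhere
\begin{equation}
\label{eq:weights}
\omega|R|\le C\rho\,\env,\qquad
\epsilon^{-2}\omega\,|\nabla W(\bar u)|+\epsilon^{-1}\sqrt\omega\,|X\bar u|\le C .
\end{equation}

Put $S=W''(u)-W''(\bar u)$ and $p=\nabla P(u)-\nabla P(\bar u)-\nabla\Theta$, where $\nabla\Theta$ is the gradient with respect to $\varphi$. Subtracting the definition of $R$ from~\eqref{eq:field} gives
\begin{equation}
\label{eq:phi}
\Box\varphi+\epsilon^{-1}W''(u)\Delta+\nabla\Theta=-\epsilon^{-2}S\,\nabla W(\bar u)-p-R .
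\end{equation}
The contribution of $P_0$ to $p$ is $\mco(|\varphi|)$. In the contribution of the quartic term, the part cubic in $\varphi_\chi$ cancels, and the rest is at most $C\lambda\delta^{-2}(|\bar\chi|^2|\varphi_\chi|+|\bar\chi||\varphi_\chi|^2)$. Using $|\bar\chi|\le C\delta$ and the fact that $W$ is cubic, we get
\begin{equation}
\label{eq:nonlin}
|S|\le C|\varphi|,\qquad |p|^2+\delta\,|\nabla\Theta|\le C\big(|\varphi|^2+\Theta\big).
\end{equation}

\emph{The weighted identity.} Consider the current
\begin{equation*}
\mathcal T^M=\partial^M\varphi\cdot X\varphi+X^M\Big(-\half\partial^L\varphi\cdot\partial_L\varphi+\half|\Delta|^2+\Theta\Big).
\end{equation*}
From $\epsilon\,X\Delta=W''(u)X\varphi+SX\bar u$ and Eq.~\eqref{eq:phi},
\begin{equation*}
\partial_M\mathcal T^M=-\big(\epsilon^{-2}S\,\nabla W(\bar u)+p+R\big)\cdot X\varphi+\epsilon^{-1}\Delta\cdot SX\bar u+\mco\big(|\partial\varphi|^2+|\Delta|^2+\Theta\big),
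\end{equation*}
where the last term collects the derivatives of $X^M$. We have $|X\varphi|^2\le C\den$ everywhere. By~\eqref{eq:weights} and~\eqref{eq:nonlin}, $\omega$ times each term is therefore at most $C(\den+\rho^2\env)$.

In the core $X\omega=0$, so $\mathcal T^M\partial_M\omega=-2z\,\partial_z\varphi\cdot\dot\varphi$, whose size is at most $\omega|\partial_z\varphi|^2+|\dot\varphi|^2\le C\den$. Outside the core $\omega$ is bounded below, and again $|\mathcal T^M\partial_M\omega|\le C\den$.

Let $\mce_1(\tau)$ be $1/\epsilon$ times the flux of $\omega\mathcal T^M+\Lambda|\varphi|^2X^M$ through $\Sigma_\tau$, where $\Lambda$ is a constant chosen below. The divergence theorem gives
\begin{equation}
\label{eq:E1}
\md\mce_1/\md\tau\le C(\mce+\rho^2).
\end{equation}
Both $X$ and the normal to $\Sigma_\tau$ are uniformly timelike and future directed. The flux density is thus bounded above and below by constant multiples of $\omega(|\partial\varphi|^2+|\Delta|^2+\Theta)+\Lambda|\varphi|^2$.

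\emph{The identity in the core.} Define, using the full solution $u$,
\begin{equation*}
D=\partial_z-\epsilon^{-1}W''(u),\qquad D^\dagger=-\partial_z-\epsilon^{-1}W''(u).
\end{equation*}
Direct differentiation gives the exact relations
\begin{equation}
\label{eq:factor}
D^\dagger B=-\partial_z^2u+\epsilon^{-2}W''(u)\nabla W(u),\qquad D\dot u=\dot B .
\end{equation}
We need two functions from Appendix~\ref{app:modes}. The first exists because of~\eqref{eq:orth}, and is the only place where the Higgs equation enters. It is a function $\beta(y,\zeta)$ with
\begin{equation}
\label{eq:beta}
\beta'+W''(u_h)\beta=R_0,\qquad \epsilon|\beta|+\epsilon|\dot\beta|\le C\rho\,\env .
\end{equation}
The second is a correction $\eta$ which makes $\dot{\bar u}$ an exact zero mode of $D$:
\begin{equation}
\label{eq:eta}
D(\dot{\bar u}+\eta)=0,\qquad |\eta|\le C\delta,\qquad \|\eta\|\le C\|\varphi\|,\qquad \|\partial_y\eta\|\le C\big(\|\varphi\|+\|\partial_y\varphi\|\big).
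\end{equation}
Here $\|\cdot\|$ is the $L^2(\md\zeta)$ norm across the core at fixed $y$.

Equation~\eqref{eq:beta} says that $R_0=-\epsilon D^\dagger\beta-S\beta$. With $\tilde B=B-\epsilon\beta$, Eqs.~\eqref{eq:box} and~\eqref{eq:factor} turn~\eqref{eq:phi} into
\begin{equation*}
\Box_z\varphi+D^\dagger\tilde B+\nabla\Theta=k\,\partial_z\varphi-p+S\beta-(R-R_0).
\end{equation*}
The Nambu-Goto equation gives $|k|\le C|z|\le C\sqrt\omega$, so $|k\,\partial_z\varphi|\le C\sqrt\den$. Moving first order terms of $\Box_z$ to the right, we obtain
\begin{equation}
\label{eq:core}
\partial_\mu(\gamma_z^{\mu\nu}\partial_\nu\varphi)+D^\dagger\tilde B+\nabla\Theta=\mathcal R,\qquad |\mathcal R|\le C\big(\sqrt\den+\rho\,\env\big).
\end{equation}

We multiply this by $\theta_r\Pi$, where $\theta_r=\theta(z/r)$ and $\Pi=\dot\varphi-\eta$. By~\eqref{eq:factor} and~\eqref{eq:eta}, $D\Pi=D\dot u=\dot B$. Hence
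\begin{equation*}
D^\dagger\tilde B\cdot\Pi=-\partial_z(\tilde B\cdot\Pi)+\half\partial_0|\tilde B|^2+\epsilon\,\tilde B\cdot\dot\beta ,
\end{equation*}
and no negative power of $\epsilon$ is left. Define
\begin{equation*}
\mce_2=\frac1\epsilon\int\md^3y\,\md z\;\theta_r\Big[\half\gamma_z^{00}|\dot\varphi|^2-\half\gamma_z^{ij}\partial_i\varphi\cdot\partial_j\varphi+\half|\tilde B|^2+\Theta-\gamma_z^{0\nu}\partial_\nu\varphi\cdot\eta\Big],
\end{equation*}
where $i,j$ are now spatial indices. Integrating by parts gives
\begin{align*}
\frac{\md\mce_2}{\md\tau}=\frac1\epsilon\int\md^3y\,\md z\,\Big\{&\theta_r\Big[\mathcal R\cdot\Pi-\half\dot\gamma_z^{\mu\nu}\partial_\mu\varphi\cdot\partial_\nu\varphi-\gamma_z^{\mu\nu}\partial_\mu\varphi\cdot\partial_\nu\eta\\
&\qquad-\epsilon\,\tilde B\cdot\dot\beta+\nabla\Theta\cdot\eta\Big]-(\partial_z\theta_r)\,\tilde B\cdot\Pi\Big\}.
\end{align*}
The term $\nabla\Theta\cdot\eta$ is at most $C\den$, by~\eqref{eq:nonlin} and $|\eta|\le C\delta$. Every other term is a bounded multiple of a product of two factors taken from $\mathcal R$, $\Pi$, $\partial_y\varphi$, $\partial_y\eta$, $\tilde B$ and $\epsilon\dot\beta$. By~\eqref{eq:beta}--\eqref{eq:core}, the square of each factor has integral at most $C\epsilon(\mce+\rho^2)$ over the core. So
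\begin{equation}
\label{eq:E2}
\md\mce_2/\md\tau\le C(\mce+\rho^2).
\end{equation}

\emph{Closing the estimate.} For small $r$, $\gamma_z^{00}$ and $-\gamma_z^{ij}$ are uniformly positive. The only term of $\mce_2$ without a sign is the last one. By~\eqref{eq:eta} it is bounded by half of the first two terms plus $C\epsilon^{-1}\int|\varphi|^2$, and we choose $\Lambda$ large enough to absorb the latter twice over.

Now $\theta_r=1$ for $|z|\le r$. In the rest of the core $\omega\ge r^2$ and $B=\partial_z\varphi-\Delta$, so there, as outside the core, the flux density of $\mce_1$ controls all of $\den$. Exchanging $\tilde B$ for $B$ costs $C\rho^2$. Therefore
\begin{equation*}
\mce\le C(\mce_1+\mce_2+\rho^2),\qquad 0\le\mce_1+\mce_2\le C(\mce+\rho^2).
\end{equation*}
Adding~\eqref{eq:E1} and~\eqref{eq:E2} and applying Gr\"onwall's inequality proves~\eqref{eq:main}.

\subsection{Limits and special cases}

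\emph{The quartic model.} Take the potential~\eqref{eq:pot} and let $\delta\to0$. Write $N_p=\int\md\zeta\,\cosh^{-p}\zeta$, and define $c_b$ by $I(h)=I(0)+c_bN_{2b}|h|^2+\mco(|h|^4)$. After division by $\delta$, Eq.~\eqref{eq:higgs} is a semilinear wave equation for $H$ whose coefficients are smooth in $\delta^2$. At $\delta=0$ it is
\begin{equation}
\label{eq:quartic}
\Box_\gamma H+(n_0^2-c_bQ)H+\lambda\frac{N_{4b}}{N_{2b}}|H|^2H=0 .
\end{equation}
For the canonical field $\xi=F\delta\sqrt{N_{2b}}\,H$, the quartic coupling is $(g-g_*)N_{4b}/(\epsilon N_{2b}^2)$. This is the value found by Burnier and Zuleta~\cite{bz}. The truncation of~\cite{gv} gives $g$ in place of $g-g_*$.

Solutions of semilinear wave equations depend smoothly on parameters. So, for small $\delta$, a smooth solution of~\eqref{eq:quartic} lies within $\mco(\delta^2)$ of a brane solution, together with its derivatives. Result~1 then shows that the quartic model is correct up to a relative error $\mco(\rho/\delta+\delta^2)$. On the flat brane we may take $\delta=\epsilon$. In that case $g-g_*=\lambda a/(2m)$ is of the same order as $g_*$, and only the mass is tuned. On a curved brane the bound is useful for $\delta\gg\epsilon$.

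\emph{Arbitrary potentials.} Take $\delta=1$ and $\lambda=0$, and let $V_1$ be any smooth function with compact support in $\mathcal B$. The curves $u_h$ are orbits of a gradient flow, and each crosses $\phi=0$ only at $(0,h)$, so the map $(\zeta,h)\mapsto u_h(\zeta)$ is one to one. Its Jacobian does not vanish, because the zero modes are independent. Choose a smooth $j(\zeta)$ with compact support and unit integral, and set
\begin{equation*}
P_0\big(u_h(\zeta)\big)=j(\zeta)\,V_1(h),
\end{equation*}
with $P_0=0$ elsewhere. This is an admissible, though not polynomial, bulk interaction, and~\eqref{eq:GVI} gives $V=V_1$. Thus every smooth potential for any number of scalars, on any compact range of the fields, arises as a thin kink limit. It need not have any symmetry.

\emph{The empty wall.} For $h=0$, $P=0$ and $\mce(0)=0$, Result~1 gives $\|\varphi\|_{L^2(\Sigma_\tau)}+\epsilon\|\partial\varphi\|_{L^2(\Sigma_\tau)}\le C\epsilon^{3/2}$. This is the rate obtained in~\cite{ej} in two space dimensions. Here it holds in four, with the plain profile $\tanh(z/\epsilon)$.

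\emph{Finite tension.} The limit considered in~\cite{gv} keeps $\sigma$ fixed. Result~1 applies to it, and the wall moves according to~\eqref{eq:ng}. However, $F=\epsilon\sqrt{3\sigma}/2$ then tends to zero, and so does the canonically normalised Higgs field.

No choice of potential avoids this. Consider any static planar wall made of canonical scalars, which tends exponentially to vacua with zero energy and $\Xi=0$. Its first integral gives $\sigma=\int\md w\,(|\partial_w\Phi|^2+|\partial_w\Xi|^2)$. Let $\xi_0^2=\int\md w\,|\Xi|^2$ be the squared four dimensional expectation value, and $\ell^2=\xi_0^{-2}\int\md w\,w^2|\Xi|^2$ the squared width of its profile. Then
\begin{equation*}
\xi_0^2=-2\int\md w\,w\,\Xi\cdot\partial_w\Xi\le2\,\xi_0\,\ell\sqrt\sigma,\qquad\text{so}\qquad \xi_0\le2\ell\sqrt\sigma .
\end{equation*}
To keep a fixed symmetry breaking scale, the tension must grow at least as fast as $\ell^{-2}$.

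\section{Adding chiral fermions}
\label{sec:fermion}

We now let a set of five dimensional spinors $\Psi_A$ propagate in the scalar field $u$, neglecting their back-reaction. They obey
\begin{equation}
\label{eq:dirac}
\mi\Gamma^M\partial_M\Psi_A=\epsilon^{-1}d_A\,\phi\,\Psi_A+\sum_{A'}\mathcal Y_{AA'}(\chi/\delta)\,\Psi_{A'} .
\end{equation}
The fixed numbers $d_A\neq0$ are the kink couplings of~\cite{gv}, and $\mathcal Y$ is a Hermitian matrix that is linear in its argument. Fermions on a prescribed curved wall have been studied in~\cite{bal,af}, and Yukawa couplings from overlaps of profiles are familiar from~\cite{as}. Here the wall is a solution of~\eqref{eq:field}, known only through~\eqref{eq:main}. An error of order $\epsilon$ in $\phi$ is an error of order one in~\eqref{eq:dirac}, so we cannot just replace $u$ by $\bar u$.

\subsection{Fermion modes on the moving wall}

We keep Cartesian spinor components. The matrix $\Gamma_*=\mi\Gamma^M\partial_Mz$ depends only on $y$, squares to one, and is the chirality operator on the brane. In the core,
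\begin{equation*}
\mi\Gamma^M\partial_M=\epsilon^{-1}\Gamma_*\partial_\zeta+\mi\slashed D+\mco(z)\,\partial_y,\qquad
\slashed D=\hat\Gamma^\mu\partial_\mu,\qquad \hat\Gamma^\mu=\Gamma^M\partial_My^\mu\big|_{z=0}.
\end{equation*}
The $\hat\Gamma^\mu$ anticommute with $\Gamma_*$, and $\hat\Gamma^\mu\partial_\mu\Gamma_*$ is proportional to $K_{\mu\nu}\hat\Gamma^\mu\hat\Gamma^\nu=\tr K=0$. Hence $\slashed D$ anticommutes with $\Gamma_*$. For the same reason it equals the Dirac operator of the induced spin connection $\partial_\mu+\half\Gamma_*\partial_\mu\Gamma_*$.

Let $s_A=\sgn d_A$, and let $f_A(\zeta;h)$ be $\Omega^{-|d_A|}$ normalised to $\int\md\zeta\,f_A^2=1$. The four dimensional fields are Weyl spinors with $\Gamma_*\psi_A=-s_A\psi_A$, and their equation is
\begin{equation}
\label{eq:weyl}
\mi\slashed D\psi_A=\sum_{A':\,s_{A'}=-s_A}\mathcal Y_{AA'}(H)\Big[\int\md\zeta\,f_Af_{A'}\,\Omega^{-b}\Big]\psi_{A'} .
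\end{equation}
The overlap depends on $h$ through $\Omega$, so this gives the Yukawa interaction to all orders in the Higgs field.

\subsection{The thin kink with fermions}

Fix a smooth solution $\psi$ of~\eqref{eq:weyl}. Constants may now also depend on $d_A$, on $\mathcal Y$, and on bounds for $\psi$ and its first two derivatives. Define
\begin{equation*}
\mathcal F(\tau)=\frac1\epsilon\int_{\Sigma_\tau}\sum_A|\Psi_A-\theta_rf_A\psi_A|^2 .
\end{equation*}

\noindent\textbf{Result 2.} \emph{For a smooth $u$ as in Result~1, every smooth solution of~\eqref{eq:dirac} that vanishes at large $|w|$ satisfies}
\begin{equation}
\label{eq:main2}
\mathcal F(\tau)\le C\Big[\mathcal F(0)+\frac{\mce(0)+\rho^2}{\delta^2}\Big].
\end{equation}
\emph{If $u$ is the weak solution of Result~1, smooth compactly supported spinor data have a weak solution that obeys this bound for almost every $\tau$.}
\medskip

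To prove this we first find a correction $\Psi^{(1)}$ with
\begin{equation*}
(\Gamma_*\partial_\zeta-d_A\Omega'/\Omega)\Psi^{(1)}_A=J_A,\qquad
J_A=-\mi\slashed D(f_A\psi_A)+\sum_{A'}\mathcal Y_{AA'}(H)\,\Omega^{-b}f_{A'}\psi_{A'} .
\end{equation*}
Let $J_A^\pm$ be the part of $J_A$ with chirality $\pm s_A$. A solution is
\begin{equation*}
\Psi_A^{(1)}=-s_Af_A\int_0^\zeta\md\zeta'\,f_A^{-1}J_A^-\;-\;s_Af_A^{-1}\int_\zeta^\infty\md\zeta'\,f_AJ_A^+ .
\end{equation*}
The normalisation of $f_A$ gives $\int\md\zeta\,f_A\partial_\mu f_A=0$, so Eq.~\eqref{eq:weyl} says that $\int\md\zeta\,f_AJ_A^+=0$. For $\zeta<0$ we may therefore replace $\int_\zeta^\infty$ by $-\int_{-\infty}^\zeta$. It follows that $\Psi^{(1)}$ and $\partial_y\Psi^{(1)}$ are $\mco(\env)$.

Next, Appendix~\ref{app:modes} gives profiles $\tilde f_A$ that solve $\tilde f_A'=-|d_A|\phi\tilde f_A$ with the true field $\phi$, and satisfy
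\begin{equation*}
|\tilde f_A|\le C\env,\qquad |\tilde f_A-f_A|+|\partial_y(\tilde f_A-f_A)|\le C\big(\|\varphi\|+\|\partial_y\varphi\|\big)\env .
\end{equation*}
Insert $\Psi_A^\text{app}=\theta_r(\tilde f_A\psi_A+\epsilon\Psi_A^{(1)})$ into~\eqref{eq:dirac}. The terms of order $1/\epsilon$ vanish by the equation for $\tilde f_A$. The terms of order one cancel by the equation for $\Psi^{(1)}$, up to the differences $\tilde f_A-f_A$ and $u-\bar u$. The derivative of $\theta_r$ contributes an exponentially small term. The remainder is thus bounded by
\begin{equation*}
C\big(\epsilon+\|\varphi\|+\|\partial_y\varphi\|+|\varphi|/\delta\big)\env .
\end{equation*}
Its square has integral at most $C\epsilon(\epsilon^2+\mce/\delta^2)$ over $\Sigma_\tau$.

Let $\Upsilon=\Psi-\Psi^\text{app}$. The mass matrix in~\eqref{eq:dirac} is Hermitian, so the divergence of $\overline\Upsilon\Gamma^M\Upsilon$ is at most $C|\Upsilon|$ times the remainder. The flux of this current through $\Sigma_\tau$ is comparable to $\int|\Upsilon|^2$. Gr\"onwall's inequality, Eq.~\eqref{eq:main} and $\epsilon\le\rho/\delta$ give~\eqref{eq:main2} with $\Psi^\text{app}$ in place of $\theta_rf\psi$. These two differ by at most $C(\epsilon^2+\mce)$ in the squared norm that defines $\mathcal F$, which completes the proof for smooth $u$. The weak case is treated in Appendix~\ref{app:cauchy}.

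\section{Conclusion}
\label{sec:conc}

We have found the thin kink limit of the standard two-scalar domain wall model, without expanding in the Higgs field or in the displacement of the wall. It is a Nambu-Goto brane carrying the sigma model~\eqref{eq:higgs} and the chiral fermions~\eqref{eq:weyl}. Results~1 and~2 show that five dimensional solutions which start near this description stay near it, with all heavy modes and radiation included in the error. The quartic Higgs model of~\cite{gv}, with the corrections of~\cite{bz}, is the small field case, and any other smooth potential can be reached.

Some restrictions remain. The bounds are in an energy norm, and hold on finite time intervals on which the four dimensional solution is smooth. They do not cover cusps, or the complete splitting of the wall at the edge of $\mathcal B$. We have not shown that the five dimensional solution stays smooth, nor that the weak solution is unique. Gauge fields, gravity and quantum corrections are the next things to include.

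\appendix

\section{Zero modes on a deformed kink}
\label{app:modes}

Let $\mathcal A(u)$ be a real symmetric matrix with bounded first and second derivatives, negative definite at $u_+$ and positive definite at $u_-$. Let $c(y)$ be smooth, with $c$ and $\partial_yc$ bounded. For any smooth $u=\bar u+\varphi$, define $Z$ in the core by
\begin{equation*}
Z'=\mathcal A(u)Z,\qquad Z|_{\zeta=0}=\theta(\|\varphi\|^2)\,c(y).
\end{equation*}
Let $\bar Z$ be the same function for $\varphi=0$, and put $\eta=Z-\bar Z$. We claim that
\begin{equation}
\label{eq:Z}
\begin{gathered}
|Z|+|\bar Z|\le C|c|\,\env,\qquad |\eta|\le C\|\varphi\|\,\env,\\
|\partial_y\eta|\le C\big(\|\varphi\|+\|\partial_y\varphi\|\big)\env .
\end{gathered}
\end{equation}

It is enough to treat $\zeta\ge0$, since the other side follows by reflection. For suitable $\kappa$, the largest eigenvalue of $\mathcal A(u)$ is at most $-4\kappa+C|u_h-u_+|+C|\varphi|$. If $\|\varphi\|^2\le2$, the propagator of the equation therefore satisfies
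\begin{equation}
\label{eq:prop}
|U(\zeta,\zeta')|\le C\exp\Big[-4\kappa(\zeta-\zeta')+C\|\varphi\|\sqrt{\zeta-\zeta'}\Big]\le C\me^{-3\kappa(\zeta-\zeta')}
\end{equation}
for $0\le\zeta'\le\zeta$. The case $\varphi=0$, with Duhamel's formula for the derivative, gives $|\bar Z|\le C|c|\me^{-2\kappa\zeta}$ and $|\partial_y\bar Z|\le C\me^{-2\kappa\zeta}$.

At a point $y$ where $\|\varphi\|^2>2$, $Z$ vanishes for all nearby $y$, and~\eqref{eq:Z} follows from these two bounds. Suppose then that $\|\varphi\|^2\le2$. The bound on $Z$ is~\eqref{eq:prop}. With $S=\mathcal A(u)-\mathcal A(\bar u)$ we have
\begin{align*}
\eta'&=\mathcal A(u)\eta+S\bar Z, & |\eta(0)|&\le C\|\varphi\|,\\
(\partial_y\eta)'&=\mathcal A(u)\partial_y\eta+[\partial_y\mathcal A(u)]\eta+(\partial_yS)\bar Z+S\,\partial_y\bar Z, & |\partial_y\eta(0)|&\le C(\|\varphi\|+\|\partial_y\varphi\|).
\end{align*}
The assumptions on $\mathcal A$ give
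\begin{equation*}
|S|\le C|\varphi|,\qquad |\partial_yS|\le C(|\varphi|+|\partial_y\varphi|),\qquad |\partial_y\mathcal A(u)|\le C(1+|\partial_y\varphi|).
\end{equation*}
The source in the first equation is at most $C|\varphi|\me^{-2\kappa\zeta}$. Duhamel's formula, Eq.~\eqref{eq:prop} and the Cauchy-Schwarz inequality give $|\eta|\le C\|\varphi\|\me^{-2\kappa\zeta}$. The source in the second equation is then at most $C(\|\varphi\|+|\varphi|+|\partial_y\varphi|)\me^{-2\kappa\zeta}$, and the same steps complete the proof of~\eqref{eq:Z}.

For the scalar, take $\mathcal A=W''$, which is allowed by~\eqref{eq:sink}, and $c=(0,\dot h)$. Then $\bar Z=\dot{\bar u}$ and $|c|\le C\delta$, so~\eqref{eq:Z} gives~\eqref{eq:eta}. For the fermions, take $\mathcal A=-|d_A|\phi$ and $c=f_A(0;h)$. Then $\bar Z=f_A$, and we set $\tilde f_A=Z$.

It remains to construct $\beta$. Let $U$ now be the propagator for $W''(u_h)$ on the whole line, and put
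\begin{equation*}
\beta(\zeta)=-\int_\zeta^\infty\md\zeta'\,U(\zeta',\zeta)^TR_0(\zeta')=\int_{-\infty}^\zeta\md\zeta'\,U(\zeta',\zeta)^TR_0(\zeta').
\end{equation*}
As functions of $\zeta'$, the columns of $U(\zeta',\zeta)$ are combinations of $u_h'$ and $\partial_iu_h$, so the two forms agree by~\eqref{eq:orth}. Differentiation gives the equation in~\eqref{eq:beta}. Use the first form for $\zeta\ge0$ and the second for $\zeta\le0$. In each case $U$ is bounded by~\eqref{eq:prop}, and $\partial_yU$ is bounded by Duhamel's formula. The estimate in~\eqref{eq:beta} then follows from~\eqref{eq:res}.

\section{Time slices and existence of solutions}
\label{app:cauchy}

\subsection{The time function}

By compactness, the normal coordinates are valid for $|z|<r_0$ if $r_0$ is small. There $t=y^0+z\,\hat n(y)$, where $\hat n$ is the time component of the unit normal. Evaluating $\partial^Mt\,\partial_Mt=1$ at $z=0$ gives $\gamma^{00}=1+\hat n^2$.

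Given $\alpha>0$, choose a smooth odd function $q(z)$, supported in $|z|<r_0$, with $-\alpha\le\md q/\md z\le1$ and with $q=z$ for $|z|\le4r$. This is possible when $r$ is small compared with $\alpha r_0$. Set
\begin{equation*}
\tau=t-q(z)\,\hat n(y)=y^0+(z-q)\,\hat n .
\end{equation*}
Then $\tau=y^0$ for $|z|\le4r$, and $\tau=t$ outside $|z|<r_0$. In between,
\begin{equation*}
\partial^M\tau\,\partial_M\tau=\gamma^{00}-(1-\md q/\md z)^2\,\hat n^2+\mco(r_0)\ge1-(2\alpha+\alpha^2)\,\hat n^2-Cr_0 .
\end{equation*}
This exceeds $\half$ for small $\alpha$ and $r_0$, so the slices are uniformly spacelike. As $|\tau-y^0|\le Cr_0$, the region $0\le\tau\le T$ involves only times at which the brane solution is defined.

\subsection{Weak solutions}

We use the truncation method of Strauss~\cite{strauss}, at fixed $\epsilon$ and $\delta$. Let $L$ be larger than twice the maximum of $|\bar u|$ and of the initial values of $|u|$. In Eq.~\eqref{eq:phi} and in $\mce$, make the replacements
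\begin{equation*}
W\to\theta(|u|/L)\,W,\qquad p\to\theta(|\varphi|/L)\,p,\qquad \Theta\to\frac{\lambda}{\delta^2}\int_0^{|\varphi_\chi|}\md x\,x^3\theta(x/L).
\end{equation*}
This changes neither $\bar u$, $R$ nor $\mce(0)$.

Away from the range of $\bar u$, the proof of~\eqref{eq:main} used only~\eqref{eq:nonlin} and bounds on the third and fourth derivatives of $W$. The latter hold uniformly in $L$ because $W$ is cubic. So does~\eqref{eq:nonlin}, because the new $\Theta$ is at least $1/16$ of the old one for $|\varphi_\chi|\le2L$, while the new $p$ and $\nabla\Theta$ vanish beyond that. Hence~\eqref{eq:main} holds for the truncated equation, with a constant independent of $L$.

The truncated equation has a smooth nonlinearity with bounded derivatives. The linear energy estimate therefore bounds the $H^1$ and $H^2$ norms of its solution $\varphi_L$ on $[0,T]$. It then bounds the $H^3$ norm, since $H^1\subset L^4$ on the four dimensional slices. As $H^3\subset L^\infty$, the solution is smooth up to $\tau=T$. Its support lies in a compact set independent of $L$, by finite speed of propagation.

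Since $\omega\ge\epsilon^2$, Eq.~\eqref{eq:main} bounds $\varphi_L$ and $\partial\varphi_L$ in $L^2$, and hence $\varphi_L$ in $L^4$, uniformly in the cutoff and the slice. A subsequence converges in spacetime weakly in $H^1$, strongly in $L^3$ and almost everywhere. The nonlinear terms grow at most cubically, uniformly in the cutoff, so the limit is a weak solution of~\eqref{eq:field} with the given data. The truncated $\Delta$ and $B$ converge weakly in $L^2$ to those of the limit. Lower semicontinuity of norms and Fatou's lemma, applied on any interval of $\tau$, give~\eqref{eq:main} for almost every $\tau$.

Finally, solve~\eqref{eq:dirac} in each smooth field $\bar u+\varphi_L$. The proof of~\eqref{eq:main2} used the scalar equation only through~\eqref{eq:main}, so it applies. The spinors are bounded in $L^2$, and a subsequence converges weakly. Since $\varphi_L$ converges strongly in $L^2$, the limit solves~\eqref{eq:dirac} and inherits the bound.

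\section{Closed forms for $b=1/2$}
\label{app:half}

For $b=\half$ the equation for $\Omega$ is linear. Write $s=|h|^2/(4-|h|^2)=\cosh l$, with $l$ imaginary when $s<1$. Then
\begin{equation*}
\phi=\frac{\sinh\zeta}{\cosh\zeta+s}=\frac12\Big[\tanh\frac{\zeta+l}2+\tanh\frac{\zeta-l}2\Big],\qquad |\chi|^2=\frac{4s}{\cosh\zeta+s}.
\end{equation*}
These profiles, and the radial part of the metric below, are known from~\cite{ai}. Let
\begin{equation*}
A(s)=\int\frac{\md\zeta}{\cosh\zeta+s}=\frac{2l}{\sinh l},
\end{equation*}
and denote its derivatives by subscripts. For the potential~\eqref{eq:pot}, with $\hat h=h/|h|$,
\begin{align*}
G_{ij}\,\md h^i\md h^j&=\Big(\frac As+\frac53A_s+\frac s3A_{ss}\Big)\md s^2+4sA\,|\md\hat h|^2,\\
V&=2n_0^2\,sA-4\lambda\delta^{-2}s^2A_s,\\
I&=\frac43l^2+\frac{4\pi^2}9-\frac23+sA .
\end{align*}

To derive these, note that $(\cosh\zeta+s)^{-2}$ and $(\cosh\zeta+s)^{-3}$ integrate to $-A_s$ and $\half A_{ss}$. This gives $V$ and the angular part of the metric. The radial part is the integral of
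\begin{equation*}
|\partial_su_h|^2=\frac{\sinh^2\zeta}{(\cosh\zeta+s)^4}+\frac{\cosh^2\zeta}{s(\cosh\zeta+s)^3},
\end{equation*}
whose first term may be replaced by $\tfrac13\cosh\zeta\,(\cosh\zeta+s)^{-3}$ after an integration by parts.

For $I$, the kink equation gives $W(u_h)=\tfrac23\phi^3+\phi\phi'$, and $\Omega'''=\Omega'$ gives $\phi^3=\phi-\phi''-3\phi\phi'$. Hence
\begin{equation*}
I=\int\md\zeta\,\zeta^2\,\partial_\zeta W(u_h)=\frac23\int\md\zeta\,\zeta^2\phi'-\frac83+\int\md\zeta\,(1-\phi^2).
\end{equation*}
The two remaining integrals are $2l^2+2\pi^2/3$ and $2+sA$.

At small $s$ we find $I=(\pi^2-6)/9+7\pi s/3+\mco(s^2)$, so $c_{1/2}=7/12$. At large $s$ the wall consists of two halves at $\zeta=\pm l$. The radial metric tends to $\tfrac43\md l^2$, and $V=4(n_0^2+2\lambda/\delta^2)\,l+\mco(1)$. The full Higgs potential is therefore linear in the canonical field at large values, which no quartic truncation can reproduce.

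\end{document}
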